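\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,array}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Hom}{\mathrm{Hom}}

\title{K3 surfaces with a finite symplectic group\\ and their intermediate quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

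\begin{abstract}
Let $G$ be any finite group of symplectic automorphisms of a K3 surface $X$, let $H$ be any subgroup, and let $\tilde Z$ be the minimal resolution of $X/H$. We prove that the surfaces $\tilde Z$ are characterized by a primitive embedding of a lattice $\Gamma_{G,H}$ in their N\'eron-Severi lattice. We show that $NS(X)$ and $NS(\tilde Z)$, with the markings given by the action, determine each other in every Picard number, and we give a closed formula for the transcendental lattice of $\tilde Z$. As an application, we list the N\'eron-Severi lattices of all the quotients of a very general projective K3 surface with a symplectic automorphism of order $5,6,7$ or $8$.
\end{abstract}

\section*{Introduction}

Let $G$ be a finite group of symplectic automorphisms of a complex K3 surface $X$, and let $H$ be a subgroup. The minimal resolutions $\tilde Z$ of $X/H$ and $\tilde Y$ of $X/G$ are K3 surfaces. One would like to recognize the three surfaces from their N\'eron-Severi lattices, and to pass from one of these lattices to the others.

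The surface $X$ is recognized by the co-invariant lattice $\Omega_G$ (Nikulin, \cite{Nikulin2}); these lattices were classified by Hashimoto \cite{Hashimoto}. For $G$ abelian, $\tilde Y$ is recognized by the exceptional lattice (\cite{Nikulin2}, \cite{G}). For projective surfaces of minimal Picard number, the relation between $NS(X)$ and $NS(\tilde Y)$ was found by van Geemen, Garbagnati and Sarti for involutions (\cite{VGS}, \cite{GS}), and by Garbagnati and Prieto in order 3 (\cite{GP}). The work closest to ours is Piroddi's \cite{P1}. For $G=\Z/4\Z$ and $H=\Z/2\Z$ she found a lattice $\Gamma$ of rank 14 that characterizes $\tilde Z$, and a table relating $NS(X)$, $NS(\tilde Z)$ and $NS(\tilde Y)$ in Picard number 15. She later treated $(\Z/2\Z)^2$ in the same way (\cite{P2}). All these correspondences are obtained one group at a time, by computing the quotient maps on a basis. For an arbitrary group, Whitcher \cite{Whitcher} determined the cokernel of the pull-back map as an abstract group.

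Here we remove the restrictions on the group, on the subgroup and on the Picard number. Section 1 collects the results we need on lattices and periods, and Section 2 introduces the quotient maps and the lattice $\Gamma_{G,H}$, which for $G=\Z/4\Z$ is Piroddi's $\Gamma$. In Section 3 we compute the transcendental lattice of $\tilde Z$ by means of elliptic curves. In Section 4 we prove that an equivariant isometry descends to the quotient even if it is only defined over $\hat\Z$. This replaces the computations on a basis, and it avoids the uniqueness of primitive embeddings, which fails for some large groups. Section 5 contains the characterization of $\tilde Z$ and the correspondence, and Section 6 makes them explicit for cyclic groups.

Say that two actions of $G$ have the \emph{same type} if their co-invariant lattices are $G$-equivariantly isometric. Up to automorphisms of $G$ there is only one type, except for the groups $Q_8$ and $T_{24}$, which have two (\cite{Hashimoto}, \S5). In the first three of our main results, $H$ need not be normal and the surfaces need not be projective.

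\begin{thm}[see Thm. \ref{char}]\label{A}
The lattice $\Gamma_{G,H}$ depends only on $H$ and on the type of the action of $G$. A K3 surface $W$ is the minimal resolution of $X'/H$, for some K3 surface $X'$ with an action of $G$ of that type, if and only if $\Gamma_{G,H}$ embeds primitively in $NS(W)$.
\end{thm}

\begin{thm}[see Thm. \ref{corr}]\label{B}
In every Picard number, the triple $(NS(X),\Omega_G,H)$ and the pair $(NS(\tilde Z),\Gamma_{G,H})$ determine each other up to isometry.
\end{thm}

The markings cannot be omitted: already in order 4 and Picard number 16, the abstract lattice $NS(X)$ determines neither $NS(\tilde Z)$ nor $NS(\tilde Y)$ (Example \ref{sixteen}).

\begin{thm}[see Thm. \ref{formula}]\label{Cc}
For a primitive isotropic class $f\in H^2(X,\Z)$, let $a(f)$ be the number of $h\in H$ such that $f\in(1+h+\dots+h^{\mathrm{ord}(h)-1})H^2(X,\Z)$. Let $R_H$ be the group generated by all the classes $\frac1{a(f)}\sum_{h\in H}hf$. Then there is a Hodge isometry
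\[T(\tilde Z)\simeq\big(T(X)\cap R_H\big)\big(1/|H|\big).\]
\end{thm}

If $X$ is projective and $|G|>2$, this formula determines $NS(\tilde Z)$, and even the surface $\tilde Z$ (Remark \ref{determines}).

\begin{thm}[see Section \ref{sec:table}]\label{D}
Let $G$ be cyclic of order $n\in\{5,6,7,8\}$, and let $X$ be projective of Picard number $rk(\Omega_G)+1$. The possibilities are exactly the rows of the table below. The entry $(e,i)$ in the column of $H$ means that the N\'eron-Severi lattice of the resolution of $X/H$ is a cyclic overlattice of index $i$ of $\Gamma_{G,H}\oplus\langle e\rangle$; here $\Gamma_{G,1}=\Omega_G$, and $\Gamma_{G,G}$ is the exceptional lattice. The row and the integer $d>0$ determine all these lattices up to isometry.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|c|}
\hline
n& d & H=1 & |H|=2 & |H|=n/2 & H=G\\
\hline
5&\text{any}&(2d,1)&&&(10d,5)\\
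 &0\bmod 5&(2d,5)&&&(2d/5,1)\\
\hline
6&\text{any}&(2d,1)&(4d,2)&(6d,3)&(12d,6)\\
 &0\bmod 2&(2d,2)&(d,1)&(6d,6)&(3d,3)\\
 &0\bmod 3&(2d,3)&(4d,6)&(2d/3,1)&(4d/3,2)\\
 &0\bmod 6&(2d,6)&(d,3)&(2d/3,2)&(d/3,1)\\
\hline
7&1,2,4\bmod 7&(2d,1)&&&(14d,7)\\
 &0\bmod 7&(2d,7)&&&(2d/7,1)\\
\hline
8&1,3\bmod 8&(2d,2)&(4d,4)&(8d,8)&(4d,4)\\
 &2,6\bmod 8&(2d,4)&(4d,8)&(2d,4)&(d,2)\\
 &4\bmod 8&(2d,4)&(d,4)&(2d,4)&(d,2)\\
 &0\bmod 8&(2d,8)&(d,4)&(d/2,2)&(d/4,1)\\
\hline
\end{array}
\]
\end{thm}

\section{Lattices}

Root lattices are negative definite, and a root is a vector of square $-2$. For a lattice $S$ we write $S^*$ for the dual, $A_S=S^*/S$ for the discriminant group, $A_{S,p}$ for its $p$-part, and $S(t)$ for $S$ with the form multiplied by $t$. We put $S_p=S\otimes\Z_p$ and $\hat S=S\otimes\hat\Z$. Other extensions of scalars are denoted by a subscript, and $\A=\hat\Z\otimes\Q$ is the ring of finite ad\`eles. Inside $S_\A$ we have $S=S_\Q\cap\hat S$. The reflection in a vector $v$ is denoted by $r_v$.

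\subsection{Extension of isometries}

We use Witt's theorem for regular quadratic modules over a local ring, applied to the form $x^2/2$ over $\Q$ and over each $\Z_p$.

\begin{theorem}[\cite{Kneser}, (4.4)]\label{witt}
Let $\Lambda,\Lambda'$ be isometric to the K3 lattice. Every isometry between primitive, possibly degenerate, sublattices of $\Lambda$ and $\Lambda'$ extends to an isometry $\Lambda_\Q\to\Lambda'_\Q$, and also to an isometry $\hat\Lambda\to\hat\Lambda'$.
\end{theorem}

\subsection{Symplectic actions on the K3 lattice}

All group actions are faithful. If a finite group $G$ acts on a copy $\Lambda$ of the K3 lattice, put
\[I_G=\Lambda^G,\qquad \Omega_G=I_G^\perp,\qquad \nu_G=\sum_{\gamma\in G}\gamma .\]
Since $\Lambda$ is unimodular, it projects orthogonally onto $I_G^*$, so
\begin{equation}\label{norm}
\nu_G\Lambda=|G|\,I_G^*\subset I_G.
\end{equation}
The action on $\Lambda$ is \emph{symplectic} if $\Omega_G$ is negative definite and has no roots. In this case, a pair $([\omega],\kappa)$ with $\omega\in I_{G,\C}$ and $\kappa\in I_{G,\R}$ is \emph{admissible} if $\omega^2=\omega\kappa=0$, $\omega\bar\omega>0$, $\kappa^2>0$, and no root is orthogonal to both $\omega$ and $\kappa$. For any given $\omega$, the last condition holds for very general $\kappa$. The Torelli theorem and the surjectivity of the period map give the following.

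\begin{theorem}[\cite{Nikulin2}, \S4; \cite{BHPV}, VIII.12.3 and VIII.14.1]\label{torelli}
For a symplectic action of $G$ on $\Lambda$, every admissible pair consists of the period and a K\"ahler class of a unique marked K3 surface. The action on $\Lambda$ is induced by a symplectic action on this surface. Every symplectic action on a K3 surface arises in this way.
\end{theorem}

We recall also that a symplectic automorphism of finite order has order at most 8, and that in order $2,3,\dots,8$ it has respectively $8,6,4,4,2,3,2$ fixed points (\cite{Nikulin2}, \S5). Every finite symplectic group embeds in the Mathieu group $M_{23}$ (\cite{Mukai}). In particular, its non-trivial Sylow subgroups of odd order are $\Z/3\Z$, $(\Z/3\Z)^2$, $\Z/5\Z$ or $\Z/7\Z$.

\begin{definition}\label{twist}
Extend $g\in O(I_{G,\A})$ to $\Lambda_\A$ by the identity on $\Omega_G$, and put $g\Lambda=\Lambda_\Q\cap g\hat\Lambda$.
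\end{definition}

The lattice $g\Lambda$ has completion $g\hat\Lambda$, so it is again a copy of the K3 lattice. A primitive sublattice of $\Lambda$ fixed pointwise by $g$ is also a primitive sublattice of $g\Lambda$. As $g$ commutes with $G$, the group $G$ acts on $g\Lambda$ with co-invariant lattice $\Omega_G$. Thus a symplectic action on $\Lambda$ gives one of the same type on $g\Lambda$.

\section{Quotients}

\subsection{The maps $\pi_*$ and $\pi^*$}\label{sec:maps}

Let $H$ act symplectically on $X$, put $\Lambda=H^2(X,\Z)$, and let $\pi:X\dashrightarrow\tilde Z$ be the quotient map. Let $E\subset H^2(\tilde Z,\Z)$ be the root lattice spanned by the exceptional curves, $M$ its primitive closure, and $P=E^\perp$. We write $\pi_H$ and $P_H$ when the group has to be specified.

Let $X^\circ\subset X$ be the complement of the finitely many points with non-trivial stabilizer. It is the universal cover of $Z^\circ=X^\circ/H$, the complement in $\tilde Z$ of the exceptional curves. By duality,
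\[H_2(X^\circ)=H^2(X^\circ)=\Lambda,\qquad H_2(Z^\circ)=P,\qquad H^2(Z^\circ)=H^2(\tilde Z,\Z)/E.\]
The covering therefore gives adjoint maps $\pi_*:\Lambda\to P$ and $\pi^*:H^2(\tilde Z,\Z)\to I_H$, with $\pi^*\pi_*=\nu_H$. The map $\pi^*$ kills $E$, and it restricts to an isomorphism of Hodge structures $P_\Q\to I_{H,\Q}$ that multiplies the form by $|H|$.

The cohomology of $Z^\circ$ and of the links of the singular points gives (see \cite{Xiao}, Lemma 2)
\begin{equation}\label{glue}
M/E=\Hom(H,\Q/\Z)\ \hookrightarrow\ A_E=\bigoplus_x\Hom(H_x,\Q/\Z).
\end{equation}
Here there is one stabilizer $H_x\subset SU(2)$ for each singular point of $X/H$, and the map is restriction. The group $A_M=(M/E)^\perp/(M/E)$ is glued to $A_P$ by an anti-isometry.

The Cartan--Leray spectral sequence of the covering gives an exact sequence in integral homology (compare \cite{Whitcher}, Thm. 2.1):
\begin{equation}\label{CL}
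H_3(Z^\circ)\to H_3(H)\to H_0(H,\Lambda)\xrightarrow{\pi_*}P\to H_2(H)\to0.
\end{equation}
Put $R_H=\pi^*P\subset I_H$; we prove in Section \ref{sec:elliptic} that this is the group of Theorem \ref{Cc}. By \eqref{CL} we have $R_H/\nu_H\Lambda=H_2(H)$.

For a subgroup $K\subset H$, push-forward along $X^\circ/K\to X^\circ/H$ maps $P_K$ to $P_H$. On the lattices $R$ this is the map
\begin{equation}\label{cores}
R_K\to R_H,\qquad x\mapsto\nu_Hx/|K|,
\end{equation}
and it induces the natural map $H_2(K)\to H_2(H)$.

\begin{lemma}\label{cyclic}
If $H=\langle h\rangle$ is cyclic, then $R_H=\nu_H\Lambda$ and $\ker(\nu_H|_\Lambda)=(h-1)\Lambda$.
\end{lemma}
\begin{proof}
We have $H_2(H)=0$. The link of the image of a fixed point of $h$ is a lens space, whose class generates $H_3(H)$. Hence $\pi_*$ is an isomorphism in \eqref{CL}.
\end{proof}

\subsection{Deformations, and the lattice $\Gamma_{G,H}$}

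Objects attached to a second surface $X'$ carry a prime.

\begin{definition}
Let $H$ act symplectically on $X$ and $X'$. An $H$-equivariant isometry $\psi:\hat\Lambda\to\hat\Lambda'$ \emph{descends} if there is an isometry $\bar\psi:H^2(\tilde Z,\hat\Z)\to H^2(\tilde Z',\hat\Z)$ that maps the classes of the exceptional curves of $\tilde Z$ onto those of $\tilde Z'$, and satisfies $\bar\psi\pi_*=\pi'_*\psi$.
\end{definition}

This property is stable under composition and inversion. If $\psi$ is defined over $\Z$, then $\bar\psi$ is defined over $\Q$, hence over $\Z$.

\begin{lemma}[compare \cite{Nikulin2}, \S8, and \cite{Whitcher}, \S3]\label{deform}
Every $H$-equivariant isometry $\psi:\Lambda\to\Lambda'$ descends.
\end{lemma}
\begin{proof}
Without the condition on roots, the admissible pairs form a manifold with two components, exchanged by $\kappa\mapsto-\kappa$. The condition on roots removes a locally finite union of closed submanifolds of codimension 3. So, for a suitable sign, the surface $X$ and the surface $X'$ marked by $\pm\psi$ are joined by a path of admissible pairs.

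By Theorem \ref{torelli}, this path gives a family of K3 surfaces with an action of $H$. The singularities of the quotients are locally constant, so they can be resolved simultaneously, and parallel transport shows that $\pm\psi$ descends. Finally $-id$ descends to $-w_0$, where $w_0$ is the longest element of the Weyl group of $E$.
\end{proof}

Consequently, the sublattice $R_H$, and the property that an isometry descends, depend only on the lattices with their $H$-action. We may change the complex structures whenever this is convenient.

\begin{definition}
For a primitive sublattice $N\subset\Lambda$ that contains $\Omega_H$, let $\Gamma(N)$ be the primitive closure of $E\oplus\pi_*N$ in $H^2(\tilde Z,\Z)$. If $H$ is a subgroup of a finite symplectic group $G$, put $\Gamma_{G,H}=\Gamma(\Omega_G)$.
\end{definition}

Note that $N=\pi_*^{-1}\Gamma(N)$, and that $\Gamma(NS(X))=NS(\tilde Z)$.

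\begin{lemma}\label{roots}
Every root of $\Gamma_{G,H}$ lies in $E$.
\end{lemma}
\begin{proof}
Take a very general period in $I_{G,\C}$, so that $NS(X)=\Omega_G$ and $NS(\tilde Z)=\Gamma_{G,H}$. An invariant K\"ahler class is orthogonal to $\Omega_G$, so $X$ contains no curves, and all curves on $\tilde Z$ are exceptional. A root of $NS(\tilde Z)$ is effective up to sign.
\end{proof}

\section{The transcendental lattice of $\tilde Z$}

\subsection{The group $H_2(H)$}

The Bogomolov multiplier $B_0(H)$ is the group of classes in $H^2(H,\C^*)=\Hom(H_2(H),\C^*)$ that vanish on every abelian subgroup with two generators. Equivalently, it classifies the central extensions in which commuting elements have commuting lifts. It vanishes if the field of invariants of a faithful complex representation is rational (\cite{Bogomolov}). This is the case for all 2-groups of order at most 32 (\cite{CK}, \cite{CHKP}).

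\begin{lemma}\label{B0}
For every finite symplectic group $H$, the group $H_2(H)$ is generated by the images of the groups $H_2(Q)$, where $Q\subset H$ is abelian with two generators.
\end{lemma}
\begin{proof}
The statement means that $B_0(H)=0$. Restriction to a Sylow $p$-subgroup is injective on $p$-parts, and the Sylow subgroups of odd order are abelian. So it is enough to treat the subgroups of order 64 and 128 of a Sylow 2-subgroup $\Sigma$ of $M_{23}$.

Since $P\Sigma L_3(\F_4)$ has index 253 in $M_{23}$, we have $\Sigma=\Sigma_0\rtimes\langle\varphi\rangle$. Here $\varphi$ is the Frobenius, and $\Sigma_0=\F_4^3$ is the unitriangular group, with law
\[(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').\]
The subgroups $B_1=\{b=0\}$, $B_2=\{a=0\}$ and $B_3=\{a=b\}$ of $\Sigma_0$ are abelian and normal in $\Sigma$. The group $D=\{(0,b,0)\}\rtimes\langle\varphi\rangle$ is a complement to $B_1$ and $B_3$, and $\{(a,0,0)\}\rtimes\langle\varphi\rangle$ is a complement to $B_2$.

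\emph{Order 64.} A homomorphism $\Sigma\to\F_2$ is given on $\Sigma_0$ by $\alpha\,\mathrm{tr}(a)+\beta\,\mathrm{tr}(b)$ with $\alpha,\beta\in\F_2$, so it kills some $B_i$. Hence a subgroup of order 64 has the form $B\rtimes\langle x,y\rangle$, with both factors abelian. Such groups are known to have trivial $B_0$ (compare \cite{Barge}); here is the argument.

Take a central extension by $\C^*$ in which commuting elements have commuting lifts. The preimage $\tilde B$ of $B$ is abelian, and lifts $\tilde x,\tilde y$ commute. Writing $\tilde B$ additively, the derived group is $(1-y)\tilde B+(x-1)\tilde B$. Each of its elements is a single commutator, since
\[[b_1\tilde x,b_2\tilde y]=(1-y)b_1+(x-1)b_2.\]
A commutator lying in $\C^*$ is trivial by assumption. So $\C^*$ injects into the abelianization and, $\C^*$ being divisible, the extension splits.

\emph{Order 128.} A class in $B_0(\Sigma)$ vanishes on every proper subgroup, in particular on $B_1$, $D$ and $\Sigma_0$. Put $B^\vee=\Hom(B_1,\C^*)$ and $D_0=D\cap\Sigma_0$. By the Hochschild--Serre spectral sequence, the classes that vanish on $B_1$ and $D$ inject into $H^1(D,B^\vee)$. Those that also vanish on $\Sigma_0$ land in the kernel of the restriction to $D_0$.

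Now $D_0$ acts linearly on $B_1=\F_4^2$, and $\varphi$ acts semilinearly. For $\zeta\in\F_4\setminus\F_2$, the map $\mathrm{cor}\circ\zeta\circ\mathrm{res}$ on $H^1(D,B^\vee)$ is therefore induced by $\zeta+\zeta^2=1$. So the restriction to $D_0$ is injective, and $B_0(\Sigma)=0$.
\end{proof}

\subsection{Classes of elliptic curves}\label{sec:elliptic}

For a primitive isotropic $f\in\Lambda$, put $a(f)=\#\{h\in H\mid f\in\nu_{\langle h\rangle}\Lambda\}$.

\begin{theorem}\label{formula}
The lattice $R_H=\pi^*P$ is generated by the classes $\nu_Hf/a(f)$, where $f$ runs over the primitive isotropic vectors of $\Lambda$. The map $\pi^*$ induces a Hodge isometry and, for $H\subset G$, an isometry
\[T(\tilde Z)\simeq(T(X)\cap R_H)(1/|H|),\qquad \Gamma_{G,H}^\perp\simeq(I_G\cap R_H)(1/|H|).\]
\end{theorem}
\begin{proof}
\emph{The classes lie in $R_H$.} Let $K\subset H$ be the stabilizer of $f$; it contains all the elements counted by $a(f)$. Take a K3 surface $X'$ with an action of $K$, marked by $\Lambda$, whose period is very general in $(f^\perp\cap I_K)_\C$. Then $NS(X')_\Q=\Omega_{K,\Q}\oplus\Q f$. So $X'$ is not projective, but it has non-constant meromorphic functions by Riemann--Roch applied to $f$. Its algebraic reduction is an elliptic fibration, preserved by $K$. A smooth elliptic curve on a K3 surface has primitive class, so the fibre has class $\pm f$; we may assume that the sign is $+$.

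Let $Q\subset K$ be the kernel of the action on the base. A general fibre $F$ contains no fixed point and has stabilizer $Q$. For a subgroup $C\subset K$, the image of $F$ in $X'/C$ is therefore a smooth elliptic curve that avoids the singular points. Its class is primitive in $P_C$, and it pulls back to $[C:C\cap Q]f$. Hence
\[f\in R_C\iff C\subset Q.\]
For cyclic $C$ we have $R_C=\nu_C\Lambda$, so $a(f)=|Q|$. Taking $C=Q$ we get $f\in R_Q$, and \eqref{cores} gives $\nu_Hf/a(f)\in R_H$.

\emph{The classes generate.} Let $R'\subset R_H$ be the group they generate. It contains $\nu_H\Lambda$, because $\Lambda$ is generated by primitive isotropic vectors. By Lemma \ref{B0}, it remains to show that $R'/\nu_H\Lambda$ contains the image of $H_2(Q)$ for every abelian $Q\subset H$ with two generators.

Every such $Q$ is a group of torsion sections of an elliptic K3 surface (\cite{GS1}). The action of an abelian symplectic group on $\Lambda$ is unique up to isomorphism (\cite{Nikulin2}, Thm. 4.7), so we can identify the given action of $Q$ with the action by translations. Let $F$ be a general fibre and $f$ its class. Since $F$ is connected, $\pi_1(F/Q)\to Q$ is surjective, so the torus $F/Q$ represents a generator of $H_2(Q)=\bigwedge^2Q$. In other words, $f$ generates $R_Q/\nu_Q\Lambda$, and $\nu_Hf/|Q|$ generates the image of $H_2(Q)$.

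Moreover $f\in R_C$ for every $C\subset Q$. So $Q$ is a subgroup of the group of order $a(f)$ found in the first part, and $\nu_Hf/|Q|\in R'$.

The two isometries follow, because $T(\tilde Z)$ and $\Gamma_{G,H}^\perp$ are the primitive sublattices of $P$ that correspond over $\Q$ to $T(X)$ and $I_G$.
\end{proof}

\begin{remark}\label{determines}
If $|G|>2$ then $rk(\Omega_G)\geq12$. If moreover $X$ is projective, $T(\tilde Z)$ has rank at most 9. It then has a unique primitive embedding in the K3 lattice (\cite{Nikulin1}, Thm. 1.14.4), so it determines $NS(\tilde Z)$ and, with its Hodge structure, the surface $\tilde Z$. For the definite lattice $\Gamma_{G,H}$ the formula gives only the genus. Its isometry class has to be read from one example, and Theorem \ref{char} shows that any example will do.
\end{remark}

\section{Isometries over $\hat\Z$}

In this section we write $I=I_H$, and we prove the following.

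\begin{theorem}\label{descent}
Let $H$ act symplectically on $X$ and $X'$. Every $H$-equivariant isometry $\psi:\hat\Lambda\to\hat\Lambda'$ that maps the $\Z$-lattice $\Omega_H$ onto $\Omega'_H$ descends.
\end{theorem}

\subsection{Galois conjugation}

Sch\"utt \cite{Schutt} and Shimada \cite{Shimada} used Galois conjugation to move the transcendental lattice of a singular K3 surface through its genus. We combine this idea with Lemma \ref{deform}.

For $X$ projective and $\sigma\in\mathrm{Aut}(\C)$, \'etale cohomology with coefficients in $\hat\Z(1)$ gives an isometry $\sigma_*:H^2(X,\hat\Z)\to H^2(X^\sigma,\hat\Z)$. These isometries commute with pull-backs and preserve classes of curves. Since $\tilde Z^\sigma$ is the resolution of $X^\sigma/H$, and $\pi_*$ is adjoint to $\pi^*$, the isometry $\sigma_*$ descends.

We need the main theorem of complex multiplication in Picard number 20.

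\begin{theorem}[Rizov \cite{Rizov}; see also \cite{MP}, \cite{Valloni}]\label{CM}
Let $X$ have Picard number 20, so that $T(X)_\Q$ is a line over an imaginary quadratic field $\mathbb K\subset\C$. Let $s$ be a finite id\`ele of $\mathbb K$, and let $\sigma\in\mathrm{Aut}(\C/\mathbb K)$ extend its Artin symbol. Let $t$ act as $s/\bar s$ on $T(X)_\A$ and as the identity on $NS(X)$. Then $\sigma_*=\eta\circ t$ for an isometry $\eta:H^2(X,\Q)\to H^2(X^\sigma,\Q)$.
\end{theorem}

By Hilbert's Theorem 90 for id\`eles, every element of $SO(T(X)_\A)$ has the form $s/\bar s$.

\begin{proposition}\label{SO}
For every $g\in SO(I_\A)$, the isometry $g:\hat\Lambda\to\widehat{g\Lambda}$ descends.
\end{proposition}
\begin{proof}
Let $\mathcal G$ be the set of $g\in SO(I_\A)$ such that $g:\widehat{g'\Lambda}\to\widehat{gg'\Lambda}$ descends for all $g'\in SO(I_\A)$. It is a subgroup.

Let $T\subset I_\Q$ be a positive definite plane and $t\in SO(T_\A)$. By Theorem \ref{torelli} there is a surface $X_1$ with an action of $H$, marked by $g'\Lambda$, with $T(X_1)_\Q=T$. Choose $\sigma$ and $\eta$ with $\sigma_*=\eta t$. Then $\eta$ is $H$-equivariant, because $\sigma_*$ and $t$ are, and it maps $tg'\Lambda$ onto $H^2(X_1^\sigma,\Z)$. Under this marking of $X_1^\sigma$ the map $t$ becomes $\sigma_*$, which descends. Thus $SO(T_\A)\subset\mathcal G$.

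Let $u,v\in I_{\Q_p}$ be non-isotropic. By weak approximation at $p$ and $\infty$, the pair $(u,v)$ is a $p$-adic limit of rational pairs that span positive definite planes. So the ad\`ele equal to $r_ur_v$ at $p$ and to the identity elsewhere lies in the closure of $\mathcal G$. Such products generate $SO(I_{\Q_p})$, and $p$ is arbitrary, so $\mathcal G$ is dense in $SO(I_\A)$.

Let $SO(I_\A)$ act on $H^2(\tilde Z,\A)=E_\A\oplus\pi_*I_\A$, trivially on the first summand. The elements that preserve both $\hat\Lambda$ and $H^2(\tilde Z,\hat\Z)$ form an open subgroup, and they descend. By density, every $g$ is the composition of one of them and an element of $\mathcal G$.
\end{proof}

\subsection{Isometries of determinant $-1$}

An element of $O(I_\A)$ has a determinant $\pm1$ at each prime, and Proposition \ref{SO} does not reach the elements whose signs vary with the prime. Let $\mathcal O_p$ be the group of isometries of $\Lambda_p$ that fix $\Omega_H$ pointwise. We let it act on $\hat\Lambda$, trivially at the other primes. It contains $r_v$ for every $v\in I_p$ such that $v^2/2$ is a unit.

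An element $k\in\mathcal O_p$ acts on $P_{\Q_p}$ through $\pi_*$. It descends if it preserves $P_p$ and there is a symmetry $\delta$ of the Dynkin diagram of $E$ with these properties: $\delta$ preserves $M$, acts as $k$ on $A_{M,p}\simeq A_{P,p}$, and acts trivially on the rest of $A_M$.

We use the following facts from Hashimoto's table of discriminant forms (\cite{Hashimoto}, Table 10.2) and Xiao's table of singularities (\cite{Xiao}, Table 2).
\begin{enumerate}
\item[(i)] For $p$ odd, the length of $A_{I,p}$ is smaller than $rk(I)$, unless $p=3$ and $H$ is one of the three groups below (nos. 31, 48, 62 in both tables). For these three groups, the length of $A_{I,2}$ is smaller than $rk(I)$.
\[\begin{array}{c|ccc}
H&\Z/3\Z\times\mathfrak S_3&\mathfrak S_3\times\mathfrak S_3&N_{72}=\mathfrak S_3\wr\Z/2\Z\\
\hline
E&2A_5+3A_2+2A_1&2A_5+A_2+6A_1&2A_5+2A_3+3A_1
\end{array}\]
\item[(ii)] For $H=(\Z/3\Z)^2$ we have $E=8A_2$, $rk(I)=6$ and $A_I=(\Z/3\Z)^4\times\Z/9\Z$.
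\end{enumerate}
When the length of $A_{I,p}$ is smaller than $rk(I)$, the lattice $I_p$ has a non-zero even unimodular summand. Hence there is $v\in I$ with $v^2/2$ prime to $p$.

\begin{proposition}\label{det}
Every element of $\prod_{p\nmid|H|}\mathcal O_p$ descends. For every prime $p$, with at most one exception, $\mathcal O_p$ contains an element of determinant $-1$ that descends.
\end{proposition}
\begin{proof}
If $p\nmid|H|$, then $I_p$ and $P_p=\pi_*\Lambda_p$ are unimodular, and both assertions hold with $\delta=id$. We now treat the primes that divide $|H|$. The exception will be $p=3$ for the three groups in (i), and $p=2$ for all other groups.

\emph{Case 1: $p$ is odd and a Sylow $p$-subgroup $C$ has order $p$.} Then $H_2(H)$ has no $p$-torsion, so $P_p=\pi_*\Lambda_p$ is preserved by $\mathcal O_p$. By \eqref{norm} we can write $I_p=I'\oplus I''(p)$ with $I',I''$ unimodular. The map $\pi^*$ identifies $A_{P,p}$ with $I_p/pI_p^*=I'/pI'$, up to scaling the form, and this space is non-zero by (i). Each of its isometries lifts to an element of $O(I')\subset\mathcal O_p$ with the same determinant. So we only need a symmetry $\delta$ that preserves $M$, has determinant $-1$ on $A_{M,p}$, and acts trivially on the prime-to-$p$ part of $A_E$.

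The components of $E$ with discriminant divisible by $p$ have type $A_{p-1}$, or also $A_5$ or $E_6$ if $p=3$. Let $s\geq1$ be their number, so that $A_{E,p}=\F_p^s$. The flip of the diagram of such a component changes the sign of one coordinate, and it is trivial on the prime-to-$p$ part. If $p\nmid|M/E|$, one flip is enough.

Otherwise $H$ maps onto $\Z/p\Z$. By \eqref{glue}, the $p$-part of $M/E$ is generated by a vector $\mu\in\F_p^s$ with no zero coordinate, and $A_{M,p}=\mu^\perp/\mu$ has dimension $s-2$. If $s$ is odd, we flip all $s$ components.

If $s$ is even, we claim that $\mu$ has the same coordinate, up to sign, on two components of type $A_{p-1}$. Exchanging them so as to fix $\mu$ is then a reflection of $\F_p^s$, which has determinant $-1$ on $\mu^\perp/\mu$. To prove the claim, note that the normalizer of $C$ is a product $C\times D$, because $H$ maps onto $\Z/p\Z$. By Sylow's theorem, $s$ is the number of orbits of $D$ on the fixed points of $C$. Recall that elements of $H$ have order at most 8.

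For $p=5,7$ this forces $D=1$. So $s=3$ for $p=7$, while for $p=5$ there are four components $A_4$ and only two non-zero values up to sign. For $p=3$, each non-trivial element of $D$ is an involution that fixes two of the six fixed points of $C$. Hence $s=2+4/|D|$. If $s$ is even then $|D|\leq2$, and at least two of the orbits are free. A subgroup of $SU(2)$ of even order has a central involution, so the points of these orbits have stabilizer of odd order, which must be $C$. They give two components $A_2$, as claimed.

\emph{Case 2: $p=3$, a Sylow subgroup is $Q=(\Z/3\Z)^2$, and $H$ is not one of the three groups in (i).} Choose $v\in I$ with $3\nmid v^2$. By (ii), $A_{P_Q}$ is killed by 3, so the form on $J=\pi_Q^*P_Q^*$ is divisible by 3. Again by (ii), the form on $I_Q/3I_Q$ has rank one, so the image of $J$ lies in its radical. Thus $v\cdot J\subset3\Z$, which means that $\pi_{Q*}v\in3P_Q$.

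Pushing forward, we get $z=\pi_{H*}v/3\in P$, and $z^2=|H|v^2/9$ is prime to 3. So $r_z$ preserves $H^2(\tilde Z,\Z_3)$ and fixes $E$, and $r_v$ descends to it.

\emph{Case 3: $p=2$, and $H$ is one of the three groups in (i).} Choose $v\in I$ with $v^2/2$ odd. We show that $r_v\in\mathcal O_2$ descends.

Let $H=\Z/3\Z\times\mathfrak S_3$. The Sylow 2-subgroup is cyclic, so $r_v$ preserves $P_2=\pi_*\Lambda_2$. The group $A_{E,2}$ has generators $e_1,e_2$ of square $1/2$, from $2A_5$, and $e_3,e_4$ of square $-1/2$, from $2A_1$. By \eqref{glue}, the 2-part of $M/E$ is generated by $\sum e_i$. The non-zero elements of $A_{M,2}$ are $e_1+e_2$, of square 1, and $e_1+e_3$, $e_1+e_4$, of square 0. So the only non-trivial isometry of $A_{M,2}$ is induced by exchanging the two components $A_1$, and $r_v$ descends.

For the other two groups, deform $X$ so that $v$ is the class of an invariant line bundle $\mathcal L$. A central extension of $H$ by $\C^*$ acts on $\mathcal L$, and it acts on the determinant of the cohomology with the odd weight $\chi(\mathcal L)=v^2/2+2$. Hence an odd power of $\mathcal L$ is $H$-linearizable, and so comes from $Z^\circ$. After replacing $v$ by an odd multiple, we have $v=\pi^*w$ with $w\in P^*$. Then $r_v$ acts by
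\[y\mapsto y-u|H|(y\cdot w)\,w,\qquad u=2/v^2\in\Z_2^\times.\]
This map preserves $P_2^*$, and hence $P_2$, because $|H|(y\cdot w)=\pi^*y\cdot v$.

For $H=\mathfrak S_3\times\mathfrak S_3$ the group $A_{P,2}$ is killed by 2, and $|H|=36$. So $r_v$ acts trivially on it, and we take $\delta=id$.

For $H=N_{72}$ we have $A_{E,2}=(\Z/4\Z)^2\times(\Z/2\Z)^5$, where the first two generators $e_1,e_2$ come from $2A_3$. Let $\bar w,\bar y\in A_{E,2}$ be elements glued to $w,y$. Since $4w^2$ is a 2-adic unit, exactly one of the coordinates $\bar w_1,\bar w_2$ is odd, say $\bar w_1$. Then $2\bar w=2e_1$ and $4(y\cdot w)\equiv\bar y_1\bmod2$. So $r_v$ acts by $\bar y\mapsto\bar y+2\bar y_1e_1$, which is the flip of the first $A_3$. This flip preserves $M$, because the elements of $M/E$ are orthogonal to $\bar w$ and so have even first coordinate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
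By Theorem \ref{witt}, $\psi|_{\Omega_H}$ extends to an isometry $\Lambda_\Q\to\Lambda'_\Q$, which is automatically equivariant. Through it we identify $\Lambda'$ with $g\Lambda$ and $\psi$ with $g$, for some $g\in O(I_\A)$. Changing the extension by a reflection of $I_\Q$ if necessary, we may assume that $g$ has determinant 1 at the exceptional prime of Proposition \ref{det}.

That proposition then gives an element $k\in\prod_p\mathcal O_p$ that descends and has the same determinant as $g$ at every prime. By Proposition \ref{SO}, $gk^{-1}$ descends, and therefore so does $g$.
\end{proof}

\section{The N\'eron-Severi lattices of $X$ and $\tilde Z$}

\subsection{Characterization of the surface $\tilde Z$}

\begin{proposition}\label{transport}
Let $H$ act symplectically on $X$, and let $N\subset\Lambda$ be a primitive sublattice that contains $\Omega_H$.
\begin{enumerate}
\item Let $(X',N')$ be a second such pair, and let $j:N\to N'$ be an $H$-equivariant isometry. Then there is an isometry $\Gamma(N)\to\Gamma(N')$ that preserves the exceptional curves and maps $\pi_*x$ to $\pi'_*j(x)$.
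\item Let $W$ be a K3 surface and $j:\Gamma(N)\to H^2(W,\Z)$ a primitive embedding. Let $\phi:H^2(\tilde Z,\Q)\to H^2(W,\Q)$ be an isometry that extends $j$. Then there is $g\in O(I_{H,\A})$, fixing $N$ pointwise, with the following property. For every K3 surface $X''$ with a symplectic action of $H$, equivariantly marked by $g\Lambda$, there is an isometry
\[\xi:H^2(\tilde Z'',\Z)\to H^2(W,\Z),\qquad \xi\pi''_*=\phi\pi_*,\]
that maps the exceptional curves of $\tilde Z''$ to the images under $j$ of those of $\tilde Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. By Theorem \ref{witt}, $j$ extends to $\psi:\hat\Lambda\to\hat\Lambda'$. It maps $\Omega_H=\ker\nu_H$ equivariantly onto $\Omega'_H$, so it is equivariant, and it descends by Theorem \ref{descent}. The isometry $\bar\psi$ maps $\Gamma(N)_\Q=E_\Q\oplus\pi_*N_\Q$ onto $\Gamma(N')_\Q$. Intersecting with the cohomology over $\hat\Z$, we see that it maps $\Gamma(N)$ onto $\Gamma(N')$.

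2. Extend $j$ to $\theta:H^2(\tilde Z,\hat\Z)\to H^2(W,\hat\Z)$. The isometry $\phi^{-1}\theta$ is the identity on $E$ and on $\pi_*N$. So there is $g\in O(I_{H,\A})$ with $\pi_*g=\phi^{-1}\theta\pi_*$, and it fixes $N$. By Theorem \ref{descent}, $g$ descends to $\bar g:H^2(\tilde Z,\hat\Z)\to H^2(\tilde Z'',\hat\Z)$. Put $\xi=\theta\bar g^{-1}$. It acts as stated on the exceptional curves, and
\[\xi\pi''_*=\theta\pi_*g^{-1}=\phi\pi_*.\]
Thus $\xi$ is defined both over $\Q$ and over $\hat\Z$, hence over $\Z$.
\end{proof}

\begin{theorem}\label{char}
Let $G$ act symplectically on $X$, let $H\subset G$, and put $\Gamma=\Gamma_{G,H}$.
\begin{enumerate}
\item For every action of $G$ of the same type on a K3 surface $X'$, the primitive sublattice $\Gamma'_{G,H}\subset NS(\tilde Z')$ is isometric to $\Gamma$.
\item Let $W$ be a K3 surface and $j:\Gamma\to NS(W)$ a primitive embedding. Then there is an action of $G$ of the same type on a K3 surface $X'$, and a Hodge isometry $H^2(\tilde Z',\Z)\to H^2(W,\Z)$ that maps $\Gamma'_{G,H}$ onto $j(\Gamma)$. In particular $W\simeq\tilde Z'$.
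\end{enumerate}
\end{theorem}
\begin{proof}
The first statement is Proposition \ref{transport}.1 with $N=\Omega_G$.

For the second, take $\phi$ and $g$ as in Proposition \ref{transport}.2, again with $N=\Omega_G$. Since $g$ fixes $\Omega_G$, the group $G$ acts on $g\Lambda$ with the same type as on $\Lambda$. The period of $W$ is orthogonal to $j(\Gamma)$, so it equals $\phi\pi_*\omega$ for a period $\omega\in I_{G,\C}$. By Theorem \ref{torelli} there is a surface $X'$ with a symplectic action of $G$, marked by $g\Lambda$, whose period is $\omega$.

For this surface, $\xi$ is a Hodge isometry that maps $\Gamma'_{G,H}$ onto $j(\Gamma)$. The Torelli theorem gives $W\simeq\tilde Z'$.
\end{proof}

\subsection{The correspondence in every Picard number}

\begin{theorem}\label{corr}
Let $G$ and $G'$ be finite groups of symplectic automorphisms of K3 surfaces $X$ and $X'$, with subgroups $H$ and $H'$. The following are equivalent:
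\begin{enumerate}
\item there is an isometry $NS(X)\to NS(X')$ that maps $\Omega_G$ onto $\Omega_{G'}$ and conjugates $H$ to $H'$;
\item there is an isometry $NS(\tilde Z)\to NS(\tilde Z')$ that maps $\Gamma_{G,H}$ onto $\Gamma_{G',H'}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement implies the second by Proposition \ref{transport}.1 with $N=NS(X)$.

Conversely, let $j$ be as in the second statement. By Lemma \ref{roots} it maps $E$ onto $E'$. After composing it with an element of the Weyl group of $E'$, we may assume that it preserves the exceptional curves. Take $\phi$ and $g$ as in Proposition \ref{transport}.2, with $N=NS(X)$ and $W=\tilde Z'$.

Let $\omega'$ be the period of $X'$, and let $\kappa'$ be a very general $H'$-invariant K\"ahler class. Define $\omega\in I_{H,\C}$ and $\kappa\in I_{H,\R}$ by
\[\phi\pi_*\omega=\pi'_*\omega',\qquad\phi\pi_*\kappa=\pi'_*\kappa'.\]
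This pair is admissible for the action of $H$ on $g\Lambda$. Let $X''$ be the corresponding surface. Then $\xi:H^2(\tilde Z'',\Z)\to H^2(\tilde Z',\Z)$ is a Hodge isometry.

Let $e'\in E'_\Q$ have degree 1 on every exceptional curve. The class $\pi'_*\kappa'$ lies in the positive cone and is positive on all other curves. Since the walls are locally finite, $\pi'_*\kappa'+\varepsilon e'$ is K\"ahler for small $\varepsilon>0$. The same holds on $\tilde Z''$, and $\xi$ matches the two classes. By the Torelli theorem, $\xi$ is induced by an isomorphism $\tilde Z''\to\tilde Z'$, which preserves the exceptional curves.

This isomorphism lifts to the universal covers of their complements, and by normality the lift extends to an isomorphism $X''\to X'$ that conjugates $H$ to $H'$. The induced isometry $\alpha:g\Lambda\to\Lambda'$ satisfies $\pi'_*\alpha=\phi\pi_*$. The lattices $NS(X)$ and $\Omega_G$ are primitive in $g\Lambda$, and over $\Q$ they are the preimages under $\pi_*$ of $NS(\tilde Z)$ and $\Gamma_{G,H}$. Hence $\alpha$ maps them onto $NS(X')$ and $\Omega_{G'}$.
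\end{proof}

\begin{remark}
Taking $H=G$, the pair $(NS(\tilde Y),\Gamma_{G,G})$ determines the action of $G$ on $NS(X)$, and hence the N\'eron-Severi lattices of all the intermediate quotients. In \cite{P1} and \cite{P2}, different families of surfaces $X$ can give the same abstract lattice $NS(\tilde Z)$. By Theorem \ref{corr}, the position of $\Gamma_{G,H}$ always separates non-isometric lattices $NS(X)$, and by Theorem \ref{char} every position occurs.
\end{remark}

\section{Projective K3 surfaces with a cyclic symplectic group}

Let $G=\langle\tau\rangle$ have order $n$, let $H$ be its subgroup of order $m$, and write now $I=I_G$. For $n\geq4$ the invariant lattices are the following (\cite{GS2}, \cite{GS1}):
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
n&4&5,\ 6&7&8\\
\hline
I&U\oplus U(4)^{\oplus2}\oplus A_1^{\oplus2}&U\oplus U(n)^{\oplus2}&U(7)\oplus\left[\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right]&U(8)\oplus\langle2\rangle\oplus\langle4\rangle
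\end{array}\]

\subsection{The transcendental lattices}

\begin{proposition}\label{cyclicformula}
We have $I\cap R_H=mI+nI^*$. Hence, in every Picard number,
\[T(\tilde Z)\simeq\big(T(X)\cap(mI+nI^*)\big)(1/m),\qquad\Gamma_{G,H}^\perp\simeq(mI+nI^*)(1/m).\]
\end{proposition}
\begin{proof}
By Lemma \ref{cyclic}, $R_H=\nu_H\Lambda$. This contains $mI=\nu_HI$ and $nI^*=\nu_G\Lambda$.

Conversely, suppose that $x=\nu_Hy$ lies in $I$, and put $r=n/m$. Then $\nu_H(\tau-1)y=0$, so Lemma \ref{cyclic} gives $(\tau-1)y=(\tau^r-1)z$ for some $z\in\Lambda$. Thus $y_0=y-(1+\tau+\dots+\tau^{r-1})z$ lies in $I$, and $x=my_0+\nu_Gz$. The isometries follow from Theorem \ref{formula}.
\end{proof}

For the five proper intermediate quotients we obtain the lattices below. The first has discriminant group $(\Z/2\Z)^6\times(\Z/4\Z)^2$, in agreement with \cite{P1}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}
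\hline
(n,m)&rk(\Gamma_{G,H})&\Gamma_{G,H}^\perp\\
\hline
(4,2)&14&U(2)^{\oplus3}\oplus\langle-4\rangle^{\oplus2}\\
(6,2)&16&U(2)\oplus U(3)^{\oplus2}\\
(6,3)&16&U(3)\oplus U(2)^{\oplus2}\\
(8,2)&18&U(4)\oplus\langle4\rangle\oplus\langle8\rangle\\
(8,4)&18&U(2)\oplus\langle4\rangle\oplus\langle8\rangle\\
\hline
\end{array}\]

\begin{example}\label{sixteen}
Let $n=4$. Let $u,v$ be the standard basis of $U\subset I$, and $u_1,v_1$ that of the first $U(4)$. The lattice $T=U(4)^{\oplus2}\oplus A_1^{\oplus2}$ embeds primitively in $I$ as $U^\perp$. A second primitive embedding is obtained by replacing $\langle u_1,v_1\rangle$ with $\langle u,4v+v_1\rangle$.

A very general period in $T_\C$ thus gives two projective surfaces of Picard number 16, each with a symplectic automorphism of order 4. They are isomorphic, as in Remark \ref{determines}. By Proposition \ref{cyclicformula}, the quotients by the two automorphisms have
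\[\begin{array}{ll}
T(\tilde Z)=U(2)^{\oplus2}\oplus\langle-4\rangle^{\oplus2},&T(\tilde Y)=U^{\oplus2}\oplus A_1^{\oplus2};\\[2pt]
T(\tilde Z)=U(4)\oplus U(2)\oplus\langle-4\rangle^{\oplus2},\quad&T(\tilde Y)=U(4)\oplus U\oplus A_1^{\oplus2}.
\end{array}\]
The discriminants differ. So the table of \cite{P1} has no extension to Picard number 16 in terms of the abstract lattice $NS(X)$.
\end{example}

\subsection{The families of minimal Picard number}\label{sec:table}

Suppose that $NS(X)^G=\Z L$ with $L^2=2d>0$, and define $k>0$ by $L\cdot I=k\Z$. By \eqref{norm}, $k$ divides $n$.

\begin{proposition}\label{ei}
Let $c$ be the order of $L$ in $I/(mI+nI^*)$. Then $NS(\tilde Z)$ is a cyclic overlattice of index $i$ of $\Gamma_{G,H}\oplus\langle e\rangle$, where
\[e=2dc^2/m,\qquad i=c\cdot\gcd(k,n/m).\]
\end{proposition}
\begin{proof}
Let $S=\Gamma_{G,H}^\perp=(mI+nI^*)(1/m)$. The group $S\cap NS(\tilde Z)$ is generated by $\ell=cL$, which has square $e$. Since $L\cdot I^*=\Z$, we have $\ell\cdot S=\frac cm\gcd(mk,n)\Z=i\Z$. The projection of $NS(\tilde Z)$ to $S_\Q$ is $S^*\cap\Q\ell=\Z\ell/i$, which gives the index.
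\end{proof}

For $n=4$, the values of $k$, of $c$ for $m=2$, and of $c$ for $m=4$ are $(1,2,4)$, $(2,2,2)$, $(2,1,2)$ or $(4,1,1)$. These give back the degrees and the indices in Piroddi's table.

\begin{proof}[Proof of Theorem \ref{D}]
Every primitive $L\in I$ of positive square occurs, by taking a very general period in $(L^\perp\cap I)_\C$. So we first list the numerical invariants of such vectors; for the column of $X$, compare \cite{GS2} and \cite{GS1}. If $n$ is square-free, localizing at each prime gives $c=m/\gcd(m,k)$.

For $n=5,6$, the component of $L$ in $U$ is divisible by $k$, so $k$ divides $d$. Conversely, let $k$ divide $n$, and take bases as in Example \ref{sixteen}. The class $L=k(u+tv)+u_1+sv_1$ has divisibility $k$, and $d=k^2t+ns$ can be any multiple of $k$.

For $n=7,8$, let $(a,b)$ be the component of $L$ in the definite summand. Choosing $u_1+sv_1$ as component in $U(n)$, we can obtain any $(a,b)$, and any $d$ in the corresponding class modulo $n$. For $n=7$ we have $d\equiv(a+4b)^2\bmod7$, and $k=7$ exactly when $7\mid a+4b$. For $n=8$ we have $d\equiv a^2+2b^2\bmod8$ and $k=\gcd(8,2a,4b)$. Moreover $c$ is the order of $(a,b)$ in $(\Z/2\Z)^2$ if $m=2$, and in $\Z/4\Z\times\Z/2\Z$ if $m=4,8$. This gives:
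\[\begin{array}{c|c|c|c|c}
(a,b)&d\bmod8&k&c\ (m=2)&c\ (m=4,8)\\
\hline
a\text{ odd}&1,3&2&2&4\\
a\text{ even},\ b\text{ odd}&2,6&4&2&2\\
a\equiv2\bmod4,\ b\text{ even}&4&4&1&2\\
a\equiv0\bmod4,\ b\text{ even}&0&8&1&1
\end{array}\]
All the entries of Theorem \ref{D} now follow from Proposition \ref{ei}.

It remains to prove uniqueness. By Theorem \ref{corr}, it is enough to do so for the pair $(NS(\tilde Y),M)$, where $M=\Gamma_{G,G}$. This pair is determined by $e$ and by the $O(M)$-orbit of the gluing element in $A_M$, which has order $i$ and square $-e/i^2$. So we must show that elements of $A_M$ with the same order and square lie in one orbit. We read the form on $A_M$ from $M^\perp=I^*(n)$.

For $n=7$ we have $A_M=\Z/7\Z$, and for $n=8$ we have $A_M=\langle-\frac14\rangle\oplus\langle-\frac12\rangle$. In both cases the order and the square determine an element up to sign.

For $n=5,6$, each non-zero $A_{M,p}$ is a hyperbolic plane over $\F_p$. By Witt's theorem it is enough to show that $O(M)\to O(A_M)$ is surjective.

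For $n=5$ we have $E=4A_4$, and after flips the isotropic vector $\mu$ is $(1,1,2,2)$. The exchange of the first two components and the map $(x_1,x_2,x_3,x_4)\mapsto(x_3,x_4,-x_1,-x_2)$ preserve $\langle\mu\rangle$. They generate the signed permutations of the basis $(1,-1,0,0)$, $(0,0,1,-1)$ of $A_M$, and $O(A_M)$ has order 8.

For $n=6$ we have $E=2A_5+2A_2+2A_1$. Exchanging the two components $A_1$ generates $O(A_{M,2})$, as in Case 3 of Proposition \ref{det}. The group $O(A_{M,3})$ has order 4, and it is generated by $-id$ and the symmetry of determinant $-1$ found in Case 1. Each of these three isometries acts trivially on the other primary part.
\end{proof}

\end{document}
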